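# Localized band tails in a randomly varying magnetic flux: bounds on the mobility edge in three and in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tight-binding model with independent, uniformly distributed Peierls phases is studied analytically, with and without a scalar potential of width $W$. In large dimension $d$ we prove pure point spectrum and dynamical localization for $|E|>W/2+2\sqrt{2d}+21\,d^{3/10}(\ln d)^{4/5}$, while the spectrum extends to $2d+W/2$. The leading term is the band edge of the Bethe lattice. In the limit $d\to\infty$ it is the exact threshold for the spreading of wave packets, and the limiting decay length diverges there with exponent $1/2$, with or without a weak potential. In three dimensions we prove localization for $|E|>5.8+W/2$. All results include $W=0$.

---

Disorder can trap a quantum particle [1], and the critical behavior at the mobility edge is believed to depend only on dimension and symmetry. A random magnetic flux is a demanding test of this belief, since it supplies the disorder and breaks time reversal symmetry at once.

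For three dimensions (3D) without a scalar potential, early transfer matrix data placed the transition close to the effective band edge and gave the exponent $\nu\approx1$ [2]. Kawarabayashi, Kramer and Ohtsuki [3] located it at $E_c\approx4.414$. They found that the fitted exponent drifts with size toward $1.45\pm0.09$, their value for a strong scalar potential. Larger systems gave $\nu=1.46\pm0.09$ without a potential [4], and Slevin and Ohtsuki obtained $\nu=1.443\pm0.006$ with one [5]. The energy $4.414$ is far from the true spectral edge $6$, but close to the edge $2\sqrt5\approx4.472$ of the retraceable path approximation [6].

All of this evidence is numerical. The standard proofs of localization average over a scalar potential [7] and fail at $W=0$. For purely magnetic disorder on the square lattice, localization was proved in unspecified neighborhoods of the spectral edges by Klopp *et al.* [8], for fluxes that cancel in pairs, and by Erdős and Hasler [9], for fluxes bounded away from $0$ and $\pi$. Uniform phases satisfy neither condition. We know of no published bound on the mobility edge of the pure flux model for $d\ge3$.

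Here we prove such bounds. In high dimensions localization extends from the true spectral edge to the Bethe lattice edge, up to a vanishing relative error. In 3D we obtain an explicit window.

The Hamiltonian on $\ell^2(\mathbb Z^d)$, $d\ge2$, is $H=T+V$, with

$$(T\psi)(x)=\sum_{y\sim x}e^{i\theta_{xy}}\psi(y),\qquad \theta_{yx}=-\theta_{xy}.$$

The phases of different bonds are independent and uniform in $[-\pi,\pi]$. The potential is any fixed function with $|V_x|\le w=W/2$. Our estimates are uniform in $V$, so they cover the random potential of [3] by conditioning. For that potential the spectrum is almost surely $[-D-w,D+w]$, where $D=2d$.

We write $|x|$ for the maximum norm, $B_L(x)$ for the cube of radius $L$, and $H_\Lambda$, $T_\Lambda$ for restrictions to $\Lambda$. Given $E_*$, let

$$Q(x,y)=\sup_\phi|\langle x|\phi(H)|y\rangle|,$$

where $\phi$ runs over Borel functions with $|\phi|\le1$ that vanish on $[-E_*-w,E_*+w]$. We call $H$ *localized beyond $E_*$* if

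$$\mathbb E\,Q(x,y)\le C\exp(-|x-y|^{1/7})$$

with $C$ independent of $x,y,V$. Wave packets with energies $|E|>E_*+w$ then have moments bounded in time. By the RAGE theorem [10], the spectrum there is almost surely pure point.

**Theorem 1.** *For all sufficiently large $d$, $H$ is localized beyond $E_*=2\sqrt D+21\Delta$, where $\Delta=d^{3/10}(\ln d)^{4/5}$.*

The next theorem describes the threshold. Put $h=H/\sqrt D$, and for a closed interval $I$ of positive length let

$$M_d(I)=\sup_t\ \mathbb E\sum_y|y|_1^2\,|\langle y|e^{-ith}\chi_I(h)|0\rangle|^2 .$$

**Theorem 2.** *Let $d\to\infty$ with $W=o(\sqrt d)$.*

*(i) $M_d(I)\to0$ if $I$ is disjoint from $[-2,2]$, and $M_d(I)\to\infty$ if $I$ meets $(-2,2)$.*

*(ii) Fix $|u|>2$. With probability tending to one, $(h-u)\psi=\delta_0$ has an $\ell^2$ solution, obtained as a limit of finite-volume solutions. For each $r\ge0$, in probability,*

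$$\sum_{|y|_1=r}|\psi(y)|^2\to e^{-2(r+1)/\xi(u)},\qquad \xi(u)=\frac1{\operatorname{arccosh}(|u|/2)} .$$

*Thus $\xi(u)\sim(|u|-2)^{-1/2}$ as $|u|\downarrow2$.*

**Theorem 3.** *For $d=3$, $H$ is localized beyond $E_*=5.8$.*

Our method is a finite-size criterion with explicit constants. Its first ingredient is a bound on resonances that needs no scalar potential. Erdős and Hasler [9] obtained such a bound from the current that a flux drives around a plaquette. We use longer loops, which reach every energy outside the Bethe lattice band, and we count level crossings.

**Lemma 1.** *Let $\rho>1$ and $b\ge5+\ln D/\ln\rho$. Let $B$ be a cube of radius at least $10$ with $n$ sites, and $I$ an interval on which $|E|\ge w+2\rho\sqrt{D-1}+1/10$. Then*

$$\mathbb P\big(\sigma(H_B)\cap I\ne\emptyset\big)\le(n^b|I|)^{1/2}.$$

*Proof.* Let $\psi$ be a normalized eigenvector with eigenvalue in $I$. Put $\tau=(20D\sqrt n)^{-1}$ and $X=\{x:|\psi(x)|\ge\tau\}$, and let $A$ be the adjacency matrix of the lattice. The part of $\psi$ outside $X$ has norm at most $\tau\sqrt n$, so

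$$2\rho\sqrt{D-1}+\tfrac1{10}\le\langle|\psi|,A|\psi|\rangle\le\|A_X\|+\tfrac1{10}.$$

Let $\ell$ be the least even integer with $\rho^\ell>n$, so that $\ell\le2+\ln n/\ln\rho$. If $X$ had no cycle of length at most $\ell$, its closed walks of length $\ell$ would lift to closed walks on the $D$-regular tree. This would give $\|A_X\|^\ell\le\operatorname{tr}A_X^\ell\le n(2\sqrt{D-1})^\ell$, a contradiction.

Hence $X$ contains such a cycle. Let $\Phi$ be its flux. On its bonds $e=xy$, write $\overline{\psi(x)}e^{i\theta_{xy}}\psi(y)=|\psi(x)\psi(y)|e^{i\alpha_e}$. The $\alpha_e$ add up to $\Phi$ modulo $2\pi$. With $\partial_e=\partial/\partial\theta_e$, we get

$$\sum_e|\langle\psi,(\partial_eH_B)\psi\rangle|\ge2\tau^2\sum_{e\in\text{cycle}}|\sin\alpha_e|\ge2\tau^2|\sin\Phi|. \tag{1}$$

Define $j_e=\sum_{\lambda\in I}\|P_\lambda(\partial_eH_B)P_\lambda\|_1$, where $P_\lambda$ are the eigenprojections and $\|\cdot\|_1$ is the trace norm. It dominates the corresponding term on the left of (1).

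Fix all phases except $\theta_e$, and choose analytic eigenvalue branches $\lambda_i(\theta_e)$ [11]. Then $j_e=\sum_i\chi_I(\lambda_i)|\lambda_i'|$. The determinant of $H_B-E$ is a trigonometric polynomial of degree at most one in $\theta_e$. It vanishes identically only when some branch is constantly $E$. Apart from finitely many $E$, the branches together therefore take the value $E$ at most twice per period. A change of variables gives $\mathbb E j_e\le|I|/\pi$.

There are at most $nD^\ell$ cycles of length at most $\ell$, and each has $|\sin\Phi|<s$ with probability at most $s$. There are at most $dn$ bonds. By (1) and Markov's inequality, the required probability is at most

$$nD^\ell s+32D^3n^2|I|/s .$$

Minimize over $s$, and use $D^\ell\le D^2n^{\ln D/\ln\rho}$ and $128D^5\le n^2$. ∎

The criterion is a fixed-energy multiscale analysis [12]. The passage to variable energy follows Elgart, Tautenhahn and Veselić, Chulaevsky, and Germinet and Klein [13]. We give the proof because the dependence on $d$ matters.

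**Lemma 2.** *Take $\rho,b$ as in Lemma 1, numbers $\gamma,E_0>0$, and an even $L_0\ge\max(10,d)$. Put $L_k=16^kL_0$, $n_k=(2L_k+1)^d$ and $\varepsilon_k=\exp[-2(3/2)^k]$. Assume*

*(A) $D\ge E_*\ge\max\{E_0\cosh\gamma,\ 2\rho\sqrt{D-1}+1/5\}$,*

*(B) $\gamma L_0\ge64\,b\ln n_1$,*

*(C) $\mathbb P(\|T_{B_{L_0}(0)}\|>E_0)\le e^{-2}551^{-d}$.*

*Then*

$$\mathbb E\,Q(x,y)\le n_k^b\,\varepsilon_k^{1/16}\qquad\text{for }|x-y|>2L_k. \tag{2}$$

*Since $\ln(3/2)/\ln16>1/7$, $H$ is localized beyond $E_*$.*

*Proof.* Let $\mathcal E=\{E:E_*+w\le|E|\le D+w+1\}$. Lemma 1 applies to all intervals within distance $1/10$ of $\mathcal E$.

Write $G_B=(H_B-E)^{-1}$. Let $\partial B$ be the set of bonds $(u,u')$ leaving $B$. For our cubes $|\partial B|\le|B|$. For $v\in B\subset\Lambda$,

$$G_\Lambda(v,y)=G_B(v,y)-\sum_{(u,u')\in\partial B,\ u'\in\Lambda}G_B(v,u)\,T(u,u')\,G_\Lambda(u',y), \tag{3}$$

where $G_B(v,y)=0$ for $y\notin B$. Put $F_B(v;E)=\sum_{\partial B}|G_B(v,u)|$, with $F_B=\infty$ on $\sigma(H_B)$.

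Let $\mu_k=30b(3/2)^k\ln n_1$. Since $2L_1+1>16^2$, we have $\mu_k\ge30b\ln n_{k+1}$ for all $k$. Call $B_{L_k}(z)$ *good* if $F\le e^{-\mu_k}$ at every $v\in B_{L_k/2}(z)$. Let $p_k$ be the supremum, over $z$ and $E\in\mathcal E$, of the probability that it is not good. We first show by induction that

$$p_k\le551^{-d}\varepsilon_k. \tag{4}$$

For $k=0$, suppose $\|T_B\|\le E_0$, and put $S=|E-V|\ge E_*>2$. Then $G_B=\pm S^{-1/2}(1-t/\cosh\gamma)^{-1}S^{-1/2}$, where $t$ is a Hermitian nearest-neighbor operator with $\|t\|\le1$. In terms of Chebyshev polynomials $C_j$ [14],

$$(1-t/\cosh\gamma)^{-1}=\coth\gamma\,\Big(1+2\sum_{j\ge1}e^{-j\gamma}C_j(t)\Big).$$

It follows that $|G_B(v,u)|\le(1+1/\gamma)^2e^{-\gamma|u-v|}$. By (B), $F_B\le n_0^2e^{-\gamma L_0/2}\le e^{-\mu_0}$ on the inner cube. Thus (C) gives (4) for $k=0$.

For the induction step write $L=L_k$, $\mu=\mu_k$, $n=n_{k+1}$, and take $\Lambda=B_{16L}(0)$. For $R=8L$ and $R=13L$, consider the family of cubes $B_L(z)$ with $z\in L\mathbb Z^d$ and $\big||z|-R\big|\le L$. The two families have at most $19^d$ and $29^d$ members, and they depend on disjoint sets of phases. Except with probability $551^dp_k^2$, one family is entirely good.

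By Lemma 1, each of the resolvents in $B_{8L}(0)$, $B_{13L}(0)$ and $\Lambda$ has norm at most $e^{\mu/6}$, except with probability

$$(2n^be^{-\mu/6})^{1/2}\le\sqrt2\,e^{-\mu/15}. \tag{5}$$

Let $|v|\le8L$ and $|y|=16L$. Apply (3) once to $B_R(0)$, with $R$ the radius of the good family. Then apply it twice to small cubes, each centered at a point of $L\mathbb Z^d$ nearest to the current site. Both belong to the good family, and neither contains $y$. We obtain

$$F_\Lambda(v;E)\le n^2e^{\mu/3-2\mu}\le e^{-3\mu/2}.$$

Hence $q_k=551^dp_k$ obeys $q_{k+1}\le q_k^2+5\cdot551^de^{-\mu_k/15}$. If $q_k\le\varepsilon_k$, each term is at most $\varepsilon_{k+1}/2$. This proves (4).

Now write $n=n_k$, $\varepsilon=\varepsilon_k$, $c=\varepsilon^{1/8}$ and $a=2n\varepsilon^{1/4}$. We may assume $c\le1/60$, since otherwise (2) is trivial. For $B=B_{L_k}(x)$, (4) shows that the set $\{E\in\mathcal E:F_B(x;E)>e^{-\mu_k}\}$ has measure at most $\varepsilon^{1/2}$, except with probability $|\mathcal E|\varepsilon^{1/2}\le n\varepsilon^{1/2}$.

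Suppose that $F_B(x;E)>a$ at some $E\in\mathcal E$ with $\operatorname{dist}(E,\sigma(H_B))\ge2c$. The resolvent identity then gives $F_B(x;E')>n\varepsilon^{1/4}\ge e^{-\mu_k}$ for $|E'-E|\le2\varepsilon^{1/2}$, which violates the measure bound. Outside the exceptional event, therefore, $F_B>a$ only within $2c$ of $\sigma(H_B)$. The same holds for $B'=B_{L_k}(y)$.

The two cubes are disjoint. Condition on the phases in $B$ and apply Lemma 1 to $B'$. The probability that some $E\in\mathcal E$ is within $2c$ of both spectra is at most $n(8cn^b)^{1/2}$.

Outside these events, every $E\in\mathcal E$ has $F_B(x;E)\le a$ or $F_{B'}(y;E)\le a$. Let $\psi$ be an eigenvector of $H_\Lambda$, for a finite $\Lambda\supset B\cup B'$, with energy in $\mathcal E$. In the first case $|\psi(x)|\le a\sum|\psi(u')|$, summed over the at most $n$ outer neighbors of $B$. The second case is symmetric. Summing over such vectors in an orthonormal eigenbasis and using Bessel's inequality, we get $\sum_\psi|\psi(x)\psi(y)|\le2na$. This sum is always at most one, so its expectation is at most

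$$4n^2\varepsilon^{1/4}+2n\varepsilon^{1/2}+3n^{1+b/2}\varepsilon^{1/16}\le n^b\varepsilon^{1/16}.$$

As $\Lambda\uparrow\mathbb Z^d$ the spectral measures converge weakly, and total variation on an open set is lower semicontinuous. Fatou's lemma gives (2). ∎

We begin with high dimensions. The difficulty is condition (C), because the cube has more than $e^{d\ln d}$ sites. The general estimate of Bandeira and van Handel [15] has an error of order $\sqrt{\ln n_0}$, which exceeds the main term $2\sqrt D$. The estimates of Latała and Świątkowski for signed hypercubes and tori [16] hold only up to constant factors. We need the sharp constant for moments of order much larger than $d$.

To a walk from the origin assign its *flow* $f$, the net number of crossings of each oriented bond. The flow determines the end point $x(f)$ and the product of the Peierls factors along the walk. Join two flows when they differ by one step from the end point. This gives a $D$-regular graph $\mathcal G$, the Cayley graph of the free metabelian group [17].

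Distinct flows give orthogonal functions of the phases. Sending $f$ to its phase factor times $\delta_{x(f)}$ therefore embeds $\ell^2(\mathcal G)$ isometrically in $L^2(\mathbb P;\ell^2(\mathbb Z^d))$. Under this embedding $T$ becomes the adjacency operator of $\mathcal G$, and $V$ becomes multiplication by $V_{x(f)}$. Let $\mathcal G_m$ be the ball of radius $m$ around the zero flow.

**Lemma 3.** *For $m\ge1$ and $\kappa=\log_2(m+1)$, the adjacency operator of $\mathcal G_m$ has norm at most*

$$\lambda_m=2\sqrt D+9(m+1)^{1/4}\kappa^{3/4}.$$

*Proof.* We use three elementary facts. First, a graph oriented with out-degrees at most $p$ and in-degrees at most $p'$ has norm at most $2\sqrt{pp'}$, by Schur's test. Second, two distinct lattice sites have at most two common neighbors.

Third, a finite set $S\subset\mathbb Z^d$ spans at most $\frac12|S|\log_2|S|$ bonds. This is Han's entropy argument. For $X$ uniform on $S$, the chain rule gives

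$$\log_2|S|\ge\sum_i\operatorname{Ent}\big(X_i\mid X_j,\ j\ne i\big)=\frac1{|S|}\sum_{\text{lines}}s\log_2s,$$

where $s\ge1$ is the number of points of $S$ on a coordinate line. Such a line carries at most $s-1\le\frac12s\log_2s$ bonds. Removing sites of least degree one at a time then orients the bonds of $S$ with out-degrees at most $\log_2|S|$.

For $f\in\mathcal G_m$, let $S(f)$ consist of the origin and the ends of all bonds with nonzero flow. It contains $x(f)$ and has at most $m+1$ sites.

Consider an edge between $f$ at $x$ and $f'$ at $y$, named so that $f'$ is nonzero on $xy$. Then $S(f')=S(f)\cup\{y\}$. If $y\in S(f)$, call the edge a *level edge*. Otherwise call it a *growth edge*, and call $f$ the parent of $f'$. A flow has at most one parent, since in the second case $xy$ is the only bond at $y$ that carries flow.

Put $K=\lceil\sqrt{(m+1)\kappa}\,\rceil$. Call a site of $S$ *heavy* if it has more than $K$ neighbors in $S$. By the third fact, at most $(m+1)\kappa/K\le K$ sites of $S$ have $K$ or more neighbors in $S$. We split the edges of $\mathcal G_m$ into three classes.

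(a) Take the growth edges for which $y$ has no heavy neighbor in $S(f')$ other than $x$, and orient them toward the parent. Add the level edges over bonds that join a non-heavy site to its only heavy neighbor, and orient them toward the heavy site.

Each flow has at most one outgoing edge of each kind. If it had both, they would lie over the same bond $yx$, and so would be the same edge, which is impossible. The out-degree is therefore at most one, and the norm is at most $2\sqrt D$.

(b) Orient the remaining growth edges toward the parent $f$. Here $y$ is a common neighbor of $x$ and of another site with at least $K$ neighbors in $S(f)$. The in-degree is at most $2K$, and the norm is at most $2\sqrt{2K}$.

(c) Along the remaining level edges $S$ is constant. A flow at a non-heavy site has at most $K$ of them. At a heavy site, at most $K$ lead to heavy sites, and at most $2K$ lead to sites with a second heavy neighbor. Fix for each $S$ an orientation of its bonds with out-degrees at most $\kappa$, and lift it to these edges. The norm is at most $2\sqrt{3K\kappa}$.

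Adding the three bounds, with $\kappa\ge1$ and $K\le2\sqrt{(m+1)\kappa}$, proves the lemma. ∎

*Proof of Theorem 1.* A closed walk of length $2m$ from the zero flow stays in $\mathcal G_m$. Hence

$$\mathbb E\langle0|H^{2m}|0\rangle\le(\lambda_m+w)^{2m},\qquad \mathbb E\operatorname{tr}T_B^{2m}\le|B|\lambda_m^{2m}. \tag{6}$$

The second bound holds because its left side counts the closed walks of zero flow that stay in $B$.

Choose $m=\lceil d^{6/5}(\ln d)^{1/5}\rceil$ and the parameters in the first column of Table I. For large $d$ we have $\lambda_m\le2\sqrt D+14\Delta$, $E_0\le3\sqrt d$ and $\ln n_1\le3d\ln d$. Thus

$$\mathbb P(\|T_{B_{L_0}}\|>E_0)\le n_0(\lambda_m/E_0)^{2m}\le n_0e^{-4m\Delta/\sqrt d}\le e^{-d\ln d}, \tag{7}$$

which gives (C). Condition (A) follows from $E_0(\cosh\gamma-1)\le3d^{3/10}\le\Delta$ and $2(\rho-1)\sqrt D\le3d^{3/10}$. Condition (B) follows from $2d^{19/10}\ge384\,d^{6/5}\ln^2d$. Lemma 2 applies. ∎

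*Proof of Theorem 2.* Suppose first that $I$ is disjoint from $[-2,2]$. Let $k_0$ be least with $(3/2)^{k_0}\ge d^2$, so that $L_{k_0}$ is polynomially bounded in $d$. The sites with $|y|\le2L_{k_0}$ contribute at most $(2dL_{k_0})^2\,\mathbb E\langle0|\chi_I(h)|0\rangle$ to $M_d(I)$. By (6) this expectation is at most $e^{-cm}$, with $c=c(I)>0$ and $m\ge d$, so the contribution tends to zero.

By (2), the shell $2L_k<|y|\le2L_{k+1}$ contributes at most

$$\exp\big[O\big(d^{6/5}(k+\ln d)\ln d\big)-\tfrac18(3/2)^k\big].$$

The sum over $k\ge k_0$ tends to zero, so $M_d(I)\to0$.

For the other statements we use the reduction to a half-line that underlies the semicircle law in infinite dimensions [18]. Let $\Omega_r\in\ell^2(\mathcal G)$ be $D^{-r/2}$ times the indicator of the flows of $r$-step walks along $r$ different coordinate axes. As a random lattice vector, $\Omega_r$ is supported on $|y|_1=r$.

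Its squared lattice norm has mean $\prod_{j<r}(1-2j/D)\to1$. The variance is $O_r(1/d)$, since its $O(D^r)$ terms are each $O_r(D^{-r})$ and terms using disjoint axes are independent. Moreover,

$$h\Omega_r=\Omega_{r+1}+\Omega_{r-1}+o(1)\quad\text{in }\ell^2(\mathcal G),\qquad\Omega_{-1}=0 .$$

Indeed, steps along a new axis give $\Omega_{r+1}$, and backtracking gives $(1-O(r/d))\Omega_{r-1}$. The other steps number at most $2rD^r$, and each resulting flow arises at most $r+1$ times. Their squared norm is therefore $O_r(1/d)$. The potential contributes $o(1)$.

By Lemma 3, $h$ has norm at most $2+o(1)$ on vectors supported in any fixed $\mathcal G_p$, so this relation can be iterated. Let $J$ be the adjacency operator of $\{0,1,2,\dots\}$. For every polynomial $P$,

$$P(h)\delta_0=\sum_r\langle r|P(J)|0\rangle\,\Omega_r+o(1). \tag{8}$$

In particular, all moments of the averaged spectral measure of $\delta_0$ converge to those of the semicircle law $\nu_{\rm sc}$. For $\phi(u)=e^{-itu}\chi_I(u)$ it follows that $\mathbb E\|(\phi-P)(h)\delta_0\|^2\to\int|\phi-P|^2d\nu_{\rm sc}$. Polynomial approximation and Fatou's lemma now give, for every $t$,

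$$\liminf_dM_d(I)\ge\sum_rr^2|\langle r|e^{-itJ}\chi_I(J)|0\rangle|^2 .$$

If $I$ meets $(-2,2)$, the vector $\chi_I(J)|0\rangle$ is nonzero. The spectrum of $J$ is absolutely continuous, so every amplitude tends to zero as $t\to\infty$ while the norm is conserved. The right side diverges, which proves (i).

For (ii) put $E=u\sqrt D$ and $B_k=B_{L_k}(0)$. By (3), (4) and (5), with probability tending to one,

$$\|G_{B_{k+1}}\delta_0-G_{B_k}\delta_0\|\le e^{-5\mu_k/6}\quad\text{for all }k .$$

The vectors $\sqrt D\,G_{B_k}\delta_0$ then converge to a solution $\psi$, at distance $o(1)$ from the first of them.

By (7), $\|h_{B_0}\|\le2+o(1)$ with probability tending to one. On that event $(h_{B_0}-u)^{-1}$ is approximated in norm by polynomials $P(h_{B_0})$ independent of $d$, and $P(h_{B_0})\delta_0=P(h)\delta_0$ for large $d$. The claim follows from (8) and $|\langle r|(J-u)^{-1}|0\rangle|=e^{-(r+1)/\xi(u)}$. ∎

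We now turn to 3D, where (C) needs a different argument. The two paths across a plaquette interfere, so $T^2$ can be compared with a lattice operator in a *scalar* random potential.

*Proof of Theorem 3.* We show that every cube $B$ satisfies

$$\mathbb P(\|T_B\|^2>33.6)\le|B|\,e^{-73}. \tag{9}$$

The entries of $T^2$ equal $6$ on the diagonal. They have modulus $1$ for displacements $\pm2e_i$, and modulus $2|\cos(\Phi_p/2)|$ across a plaquette $p$ with flux $\Phi_p$. Put

$$v_p=2-2|\cos(\Phi_p/2)|,\qquad Y_x=\sum_{p\ni x}v_p,$$

where the sum has twelve terms. Let $A_2$ be the adjacency operator for the steps $\pm2e_i$. Applying $2|\psi(x)\psi(y)|\le|\psi(x)|^2+|\psi(y)|^2$ to the plaquette terms gives, for $\psi$ supported in $B$,

$$\|T_B\psi\|^2\le\langle|\psi|,(30+A_2-Y)|\psi|\rangle. \tag{10}$$

Let $Z=(3.4-Y)_+$ and $g=(7-A_2)^{-1}$. The kernel of $g$ is nonnegative. Suppose that

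$$\sum_yg(x,y)Z_y\le1\qquad\text{for all }x\in B. \tag{11}$$

Then the restriction of $gZ$ to $B$ has spectral radius at most one. Consequently $\chi_BZ\le7-A_2$, by the usual Birman–Schwinger argument, and (10) gives $\|T_B\|^2\le33.6$. It remains to show that (11) fails at a given $x$ with probability at most $e^{-73}$.

On $x+2\mathbb Z^3$, $g$ is the Green function of a simple cubic lattice, with total sum one. Let $g_0$ and $g_1$ be its values at the center and at the six neighbors. The numbers of closed walks of lengths $0,2,\dots,10$ are

$$1,\quad 6,\quad 90,\quad 1860,\quad 44730,\quad 1172556,$$

and each later one is at most $36$ times its predecessor. Hence $7g_0\le1.1877+0.0115<6/5$. Since $7g_0-6g_1=1$, we obtain $g_0\le6/35$ and $g_1\le1/30$.

By the maximum principle, the largest remaining value $M$ is attained at $(2,0,0)$ or $(1,1,0)$ in sublattice units. In the first case $7M\le g_1+5M$. In the second, $4M\le7g_1-g_0=(43g_0-7)/6<0.062$. In both cases $M\le1/60$.

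The fluxes are not independent, because their sum over a closed surface vanishes. Label the twelve plaquettes at a site by their orientations $j$, and let $Y^{(j)}$ be $12/11$ times the sum with $j$ omitted. Then $Y$ is the average of the $Y^{(j)}$.

For fixed $j$, the retained plaquettes at the sites of $x+2\mathbb Z^3$ are distinct, and their fluxes are independent and uniform. To see this, note that a Fourier coefficient of their joint law vanishes unless it corresponds to a closed integer surface. Such a surface bounds a finitely supported integer function on unit cubes, which can jump only across retained plaquettes. This function is constant on each $2\times2\times2$ block. Every block face perpendicular to one of the axes has an omitted plaquette, so the function is constant along infinite columns and must vanish.

The function $\exp[150\sum_yg(x,y)(3.4-Y_y)_+]$ is convex in $Y$. We may therefore bound its expectation by replacing $Y$ with $Y^{(j)}$, whose values on the sublattice are independent. Put

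$$\Psi(\sigma)=\ln\mathbb E\exp[\sigma(3.4-Y^{(j)}_x)_+].$$

This function is convex and increasing, with $\Psi(0)=0$. In particular $\Psi(\sigma)\le(2\sigma/5)\Psi(5/2)$ for $\sigma\le5/2$. Chernoff's inequality gives

$$\ln\mathbb P\big(\text{(11) fails at }x\big)\le-150+\Psi(180/7)+6\Psi(5)+60\Psi(5/2). \tag{12}$$

The variable $z=\sqrt{v_p}$ has density $(2/\pi)(1-z^2/4)^{-1/2}$ on $[0,\sqrt2]$. By convexity in $z^2$, this is at most $(2/\pi)(1+0.208z^2)$. Hence $\mathbb Ee^{-tv_p}\le(\pi t)^{-1/2}(1+0.104/t)$. Taking $t=12\sigma/11$, we find

$$\Psi(\sigma)\le\ln\Big(1+\exp\big[3.4\sigma-5.5\ln(3.427\sigma)+1.05/\sigma\big]\Big).$$

This gives $\Psi(180/7)<62.9$, $\Psi(5)<1.78$ and $\Psi(5/2)<0.055$. The right side of (12) is below $-73$, which proves (9).

Now take the parameters in the second column of Table I. Condition (A) holds because $\sqrt{33.6}\cosh(1/30)<5.7998$ and $2.5\sqrt5+0.2<5.791$. Condition (B) holds because $\ln n_1<54$ and $64\cdot14\cdot54<L_0/30$. Finally $\ln n_0<46$, so (9) bounds the probability in (C) by $e^{-27}<e^{-2}551^{-3}$. Lemma 2 applies. ∎

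To sum up, a random flux alone localizes the band tails. The mobility edge at $W=0$ is at most $5.8$ in 3D, and at most $(2+o(1))\sqrt{2d}$ in high dimensions. In the limit $d\to\infty$, the threshold and the exponent $1/2$ are the same with and without a weak scalar potential. This is an exact counterpart, in that limit, of the insensitivity to $W$ found numerically in [3].

We have not determined $\nu$ in 3D, and the bound $5.8$ is well above the numerical mobility edge. Theorem 1 requires very large $d$. In Theorem 2 the limit $d\to\infty$ is taken before the threshold is approached, so it proves neither extended states nor a critical exponent at fixed $d$. Extended states have recently been announced for weak scalar disorder [19], but that result does not cover uniform phases.

**Table I.** Parameters used in Lemma 2.

| | large $d$ | $d=3$ |
|---|---|---|
| $E_*$ | $2\sqrt D+21\Delta$ | $5.8$ |
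| $E_0$ | $2\sqrt D+20\Delta$ | $\sqrt{33.6}$ |
| $\gamma$ | $d^{-1/10}$ | $1/30$ |
| $\rho$ | $1+d^{-1/5}$ | $5/4$ |
| $b$ | $2d^{1/5}\ln d$ | $14$ |
| $L_0$ | $2d^2$ | $2\times10^6$ |

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] T. Ohtsuki, Y. Ono and B. Kramer, J. Phys. Soc. Jpn. **63**, 685 (1994).

[3] T. Kawarabayashi, B. Kramer and T. Ohtsuki, Phys. Rev. B **57**, 11842 (1998).

[4] T. Kawarabayashi, B. Kramer and T. Ohtsuki, arXiv:cond-mat/9907319.

[5] K. Slevin and T. Ohtsuki, arXiv:1608.00317.

[6] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[7] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[8] F. Klopp, S. Nakamura, F. Nakano and Y. Nomura, Ann. Henri Poincaré **4**, 795 (2003).

[9] L. Erdős and D. Hasler, arXiv:1101.2139.

[10] M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.

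[12] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); T. Spencer, J. Stat. Phys. **51**, 1009 (1988).

[13] A. Elgart, M. Tautenhahn and I. Veselić, arXiv:1011.5648; V. Chulaevsky, arXiv:1205.5763; F. Germinet and A. Klein, Commun. Math. Phys. **222**, 415 (2001).

[14] S. Demko, W. F. Moss and P. W. Smith, Math. Comp. **43**, 491 (1984).

[15] A. S. Bandeira and R. van Handel, arXiv:1408.6185.

[16] R. Latała and W. Świątkowski, arXiv:2106.03139.

[17] L. Saloff-Coste and T. Zheng, arXiv:1307.5332.

[18] G. Parisi, J. Phys. A **27**, 7555 (1994).

[19] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.
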